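\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\fl{\mathfrak l}
\newcommand\fa{\mathfrak a}
\newcommand\fs{\mathfrak s}
\newcommand\fr{\mathfrak r}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\ii{\mathbf i}
\newcommand\half{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[The very strange formula for arbitrary Lie superalgebras]{The very strange formula for arbitrary Lie superalgebras and its analogues of higher degree}
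\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the very strange formula for every finite-dimensional Lie superalgebra with a Casimir tensor and for every automorphism. For a quadratic Lie superalgebra with nilpotent Casimir operator and an automorphism preserving the form, we show moreover that all homogeneous invariant polynomials of positive degree vanish at the twisted Weyl vector.
\end{abstract}
\maketitle

\section{Introduction}
This paper has two aims. The first is to remove the structural hypotheses from the very strange formula for Lie superalgebras. The second is to extend the formula, when the dual Coxeter number is zero, to invariants of every degree.

We start from the classical situation. For a complex simple Lie algebra $\g$ with Killing form $\kappa$ and Weyl vector $\rho$, the \emph{strange formula} of Freudenthal and de Vries \cite{F} reads $\kappa(\rho,\rho)=\dim\g/24$. The \emph{very strange formula} is its analogue for the twisted Weyl vector $\rho_\sigma$ of a finite order automorphism $\sigma$. It was found by Kac \cite{Kaceta}, proved in general by Kac and Peterson \cite{KP} through modular forms, and derived again in \cite{KMP1} from an affine Dirac operator.

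For basic classical Lie superalgebras the strange formula is due to Kac and Wakimoto \cite{KW}. The most general twisted result known to us is that of Kac, M\"oseneder Frajria and Papi \cite[Theorem 6.2]{KMP2}. They assume that $\g$ is quadratic and of \emph{basic type}, meaning that $\g_0$ acts completely reducibly on $\g$. They also assume that $\sigma$ preserves the form, is diagonalizable with eigenvalues of modulus one, and is \emph{indecomposable}, meaning that $\g$ is not an orthogonal sum of two nonzero $\sigma$-stable ideals. The Casimir operator $\Omega$ then has a single eigenvalue $2g$ on $\g$, and their formula is
\begin{equation}\label{old}
\|\rho_\sigma\|^2=g\Big(\frac{\sdim\g}{12}-\frac12\sum_{0\le s<1}s(1-s)\sdim\g^{\bar s}\Big),
\end{equation}
where $\g^{\bar s}$ is the eigenspace of $\sigma$ for $e^{2\pi\ii s}$ and $\ii=\sqrt{-1}$.

Other related work concerns $\sigma=1$. Meyer \cite{Mey} proved the strange formula for basic colour Lie algebras with nondegenerate Killing form. For $\Z$-graded quadratic algebras, an untwisted formula is implicit in the square of the cubic Dirac operator computed by Meinrenken \cite{Mein} and, in the super and colour cases, by Schmidt and Wernli \cite{SW}.

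We now describe our results. Let $\g$ be any finite-dimensional complex Lie superalgebra, let $t\in\g\otimes\g$ be any even invariant supersymmetric tensor, and let $\sigma$ be any automorphism. In Theorem \ref{main} we prove that
\begin{equation}\label{new}
\|\rho_\sigma\|^2=\frac14\sum_{0\le s<1}B_2(s)\,\str_{\g^{\bar s}}\Omega,\qquad B_2(s)=s^2-s+\frac16 .
\end{equation}
Here the norm and $\Omega$ are defined by $t$, the $\g^{\bar s}$ are generalized eigenspaces, and $s$ may be complex (see Section \ref{setup}). The tensor $t$ may be degenerate and need not be fixed by $\sigma$. Thus none of the hypotheses listed above is needed. Among the quadratic algebras not of basic type are the Poisson superalgebras $\mathfrak{po}(0|2n)$ for $n\ge3$, and the Takiff algebras of simple Lie algebras.

A quadratic Lie superalgebra with invertible $\Omega$ has nondegenerate Killing form, so it is of basic type \cite[\S2.3]{Kacsuper}. The essential new quadratic case is therefore that of nilpotent $\Omega$, that is, $g=0$. There \eqref{new} says that $\rho_\sigma$ is isotropic. Theorem \ref{null} shows that this is only the first of infinitely many identities: if $\g$ is quadratic, $\Omega$ is nilpotent and $\sigma$ preserves the form, then
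\begin{equation}\label{nullintro}
P(\rho_\sigma)=P(0)\qquad\text{for all }P\in S(\g)^\g .
\end{equation}
In other words, $\rho_\sigma$ lies in the null cone. By Proposition \ref{sharp}, the nilpotency of $\Omega$ is necessary for this to hold for all $\sigma$.

We use neither vertex algebras nor any classification. There are two ingredients:
\begin{enumerate}
\item[(a)] a formula for the norm of the functional $x\mapsto\str(A\ad x)$, where $A$ is a skew operator (Lemma \ref{key});
\item[(b)] the fact that the affine superdenominator is an eigenfunction of all the operators $P(D)$, $P\in S(\g)^\g$, when $\Omega$ is nilpotent (Proposition \ref{eigen}).
\end{enumerate}
Formula \eqref{new} is (a) for an operator built from the sawtooth function. Replacing the sawtooth function by the Weierstrass $\zeta$-function leads to (b), and \eqref{nullintro} follows from (b) and the quasi-periodicity of theta functions.

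Several steps adapt known ideas. For Lie algebras, (a) is essentially the degree two case of Koszul's formula for the Laplacian of $\Lambda\g$ \cite{Kos}. Lemma \ref{inv} extends to our setting the symmetries of invariant polynomials familiar for simple Lie superalgebras \cite{Ser}. The exponents of the superdenominator are known to lie on a quadric for affinizations of basic classical algebras, a fact used for instance in \cite{GR}. The induction in the proof of (b) is modelled on the linkage argument of Kac and Kazhdan \cite{KK}.

\section{Setup}\label{setup}
Throughout, $\g=\g_0\oplus\g_1$ is a finite-dimensional complex Lie superalgebra and $\sigma$ is a parity preserving automorphism of $\g$. If $V$ is a summand in a given decomposition of $\g$, then $\str_VA$ denotes the supertrace of the diagonal block of $A$ on $V$.

\begin{defi}
A \emph{Casimir tensor} is an even, supersymmetric, $\g$-invariant element $t\in\g\otimes\g$. Its \emph{Casimir operator} $\Omega$ is its image under $a\otimes b\mapsto\ad a\ad b$. For even $\lambda,\mu\in\g^*$ we put $(\lambda,\mu)=(\lambda\otimes\mu)(t)$ and $\|\lambda\|^2=(\lambda,\lambda)$.
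\end{defi}

We call $\g$ \emph{quadratic} if it is given an even, nondegenerate, supersymmetric, invariant form. In that case we use the tensor
\[
t=\sum_ix^i\otimes x_i=\sum_i(-1)^{|x_i|}x_i\otimes x^i,
\]
where $\{x_i\}$ is a homogeneous basis and $(x_i,x^j)=\delta_{ij}$. For an even operator $A$ we have $\str A=\sum_i(x^i,Ax_i)$. The operator $\Omega$ is symmetric and commutes with $\ad\g$, and $\str(\ad x\ad y)=(x,\Omega y)$.

Order $\C$ lexicographically, comparing real parts first. Each class $\bar s\in\C/\Z$ then has exactly one representative with $0\le s<1$. Let $\g^{\bar s}$ be the generalized eigenspace of $\sigma$ for the eigenvalue $e^{2\pi\ii s}$. Fix a Cartan subalgebra $\h$ of the Lie algebra $\g^{\bar0}_0$. It is nilpotent, but it need not be abelian or act semisimply.

For $\gamma=(\alpha,\bar s)\in\Gamma:=\h^*\times\C/\Z$, let $\g(\gamma)$ be the generalized $\alpha$-weight space of $\h$ in $\g^{\bar s}$. These spaces form a $\Gamma$-grading of $\g$. Put
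\[
m_\gamma=\sdim\g(\gamma),\qquad \fl=\g(0),
\]
so that $\fl_0=\h$. In sums over $\gamma$ we always write $\gamma=(\alpha,\bar s)$ and keep only the terms with $\g(\gamma)\ne0$. We regard $\h^*$ as a subspace of $\g^*$, extending by zero on $\fl_1$ and on all $\g(\gamma)$ with $\gamma\neq0$.

Let $Q\subset\h^*$ be the free abelian group generated by the weights of $\g$. Fix an additive map $\chi:Q\to\R$ that vanishes on no nonzero weight, and write $\alpha>0$ if $\chi(\alpha)>0$. With $\n_\pm=\bigoplus_{\pm\alpha>0}\g(\alpha,\bar0)$ we have $\g^{\bar0}=\n_-\oplus\fl\oplus\n_+$. Define an operator $R$ on $\g$ by
\begin{equation}\label{R}
R=0\ \text{ on }\fl,\qquad R=\pm\half\ \text{ on }\n_\pm,\qquad R=\half-s\ \text{ on }\g^{\bar s}\quad(0<s<1),
\end{equation}
and let $r_\gamma$ be its value on $\g(\gamma)$.

\begin{defi}
The \emph{twisted Weyl vector} is $\rho_\sigma=\half\sum_\gamma r_\gamma m_\gamma\,\alpha\in\h^*$.
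\end{defi}

In the setting of \cite{KMP2} this is the vector defined there (see Remark \ref{compare}). For an even operator $A$, put $\mu_A(x)=\str(A\ad x)$. If $A$ acts on each $\g(\gamma)$ by a scalar $a_\gamma$, then $\mu_A$ vanishes on $\g_1$ and on $\g(\gamma)$ for $\gamma\ne0$. Hence
\begin{equation}\label{muA}
\mu_A=\sum_\gamma a_\gamma m_\gamma\,\alpha,\qquad\text{and in particular}\qquad\rho_\sigma=\half\mu_R .
\end{equation}

We use Engel's theorem in the following form. If the even part of a Lie superalgebra acts by nilpotent operators on a finite-dimensional module, then the associative algebra without unit generated by the whole superalgebra on that module is nilpotent. Indeed, $y^2=\half[y,y]$ for odd $y$, so the homogeneous elements form a weakly closed set of nilpotent operators, and \cite[Ch.~II, \S2]{J} applies. In particular $\fl$ is nilpotent.

\section{The structure of quadratic Lie superalgebras}\label{structure}
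In this section $\g$ is quadratic and $\sigma$ preserves the form. Then $\g(\gamma)$ is dual to $\g(-\gamma)$ and orthogonal to every other $\g(\gamma')$. Hence $m_{-\gamma}=m_\gamma$, and the form is nondegenerate on $\fl$ and on $\h$. For $\lambda\in\h^*$ let $h_\lambda\in\h$ be the corresponding vector. Let $\Omega_\fl$ be the operator by which the Casimir element of $\fl$ acts on $\g$.

\begin{lemma}\label{trace}
For every $\gamma=(\alpha,\bar s)$ we have $\str_{\g(\gamma)}\Omega_\fl=m_\gamma\|\alpha\|^2$.
\end{lemma}
\begin{proof}
Suppose first that $\alpha([y,y])\ne0$ for some $y\in\fl_1$. Then $\ad y$ is an odd invertible operator on $\g(\gamma)$, and it commutes with $\Omega_\fl$ and with the identity. Both of these therefore have supertrace zero on $\g(\gamma)$, and both sides vanish.

Otherwise $\alpha$ vanishes on $[\fl,\fl]$. Then $y\mapsto\ad y-\alpha(y)$ is a representation of $\fl$ on $\g(\gamma)$ in which $\h$ acts nilpotently. By Engel's theorem, $\Omega_\fl-\|\alpha\|^2$ is nilpotent on $\g(\gamma)$.
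\end{proof}

An element $P\in S(\g)^\g$ defines a polynomial function on $\g_0^*$, hence on $\h^*$. Using the form, we identify a homogeneous $P$ of degree $d$ with an invariant supersymmetric $d$-linear form on $\g$. We write $P(x)=P(x,\dots,x)$ for $x\in\g_0$, so that $P(\lambda)=P(h_\lambda)$.

\begin{lemma}\label{inv}
Let $P\in S(\g)^\g$ and let $\beta$ be a nonzero weight of $\g$. If $\lambda\in\h^*$ and $u\in\C$ satisfy $2(\lambda,\beta)+u\|\beta\|^2=0$, then $P(\lambda+u\beta)=P(\lambda)$.
\end{lemma}
\begin{proof}
We may assume that $P$ is homogeneous of positive degree. Pick $\gamma=(\beta,\bar s)$ with $\g(\gamma)\ne0$. By Lie's theorem, $\g(\gamma)$ contains a homogeneous vector $e\neq0$ with $[h,e]=\beta(h)e$ for all $h\in\h$. Choose $f\in\g(-\gamma)$ of the same parity with $(e,f)=1$. Then $[e,f]\in\h$ and $(h,[e,f])=([h,e],f)=\beta(h)$, so $[e,f]=h_\beta$.

Suppose that $\|\beta\|^2=0$. If $h\in\ker\beta$, then $[e,h]=0$. Invariance under $\ad e$, applied to the arguments $(f,h,\dots,h)$, gives $P(h_\beta,h,\dots,h)=0$. So the derivative of $P$ along $h_\beta$ vanishes on $\ker\beta$. Since $\ker\beta$ contains $h_\lambda$ and $h_\beta$, the claim follows.

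Suppose that $\|\beta\|^2\ne0$. If $e$ is odd, then $[[e,e],f]=2[e,h_\beta]=-2\|\beta\|^2e\ne0$, so $[e,e]$ is an even eigenvector of weight $2\beta$. Replacing $(\beta,u)$ by $(2\beta,u/2)$ and choosing $f$ anew, we may assume that $e$ and $f$ are even. Invariance under $\h$ shows that $P$ vanishes on any tuple of generalized weight vectors of nonzero total weight. Hence $P(h+f)=P(h)$ for all $h\in\h$. Finally,
\[
\exp(u\ad e)(h_\lambda+f)=h_\lambda+uh_\beta+f-\tfrac u2\big(2(\lambda,\beta)+u\|\beta\|^2\big)e=h_{\lambda+u\beta}+f,
\]
and $P$ is invariant under $\exp(u\ad e)$.
\end{proof}

\section{The cubic tensor}
Let $\g$ be quadratic. For a homogeneous basis $\{x_i\}$ put
\[
c_{ijk}=([x^k,x^j],x^i)\,([x_i,x_j],x_k).
\]
The form $([x,y],z)$ is super skewsymmetric, so exchanging two adjacent indices multiplies the two factors by the same sign. Thus $c_{ijk}$ is symmetric in $i,j,k$. From $(y,z)=\sum_i(y,x^i)(x_i,z)$ and invariance we obtain
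\begin{equation}\label{contract}
\sum_ic_{ijk}=(x^k,[x^j,[x_j,x_k]]),\qquad\sum_{i,j}c_{ijk}=(x^k,\Omega x_k).
\end{equation}

\begin{lemma}\label{key}
Let $A$ be an even operator with $(Ax,y)+(x,Ay)=0$ for all $x,y$, and suppose that $Ax_i=a_ix_i$ for all $i$. Then
\begin{equation}\label{keyeq}
\|\mu_A\|^2=\str(A^2\Omega)-\frac13\sum_{i,j,k}(a_i+a_j+a_k)^2c_{ijk}.
\end{equation}
\end{lemma}
\begin{proof}
Put $v=\sum_ja_j[x^j,x_j]\in\g_0$. For even $x$,
\[
\mu_A(x)=\sum_ka_k(x^k,[x,x_k])=-(v,x).
\]
Hence $\|\mu_A\|^2=(v,v)=-\mu_A(v)$. We have $Ax^j=-a_jx^j$, so applying $A\otimes1$ to the two expressions for $t$ gives
\[
\sum_j(-1)^{|x_j|}a_j\,x_j\otimes x^j=-\sum_ja_j\,x^j\otimes x_j .
\]
By the Jacobi identity it follows that $\ad v=2\sum_ja_j\ad x^j\ad x_j$. Using \eqref{contract},
\[
\|\mu_A\|^2=-2\sum_{j,k}a_ja_k(x^k,[x^j,[x_j,x_k]])=-2\sum_{i,j,k}a_ja_kc_{ijk}.
\]
Also $\str(A^2\Omega)=\sum_{i,j,k}a_k^2c_{ijk}$. Expanding the square in \eqref{keyeq} and using the symmetry of $c_{ijk}$ completes the proof.
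\end{proof}

The next statement allows decompositions of $\g^{\bar0}$ more general than those of Section \ref{setup}.

\begin{prop}\label{graded}
Let $\g=\bigoplus_{\bar s\in\C/\Z}\g^{\bar s}$ be a graded quadratic Lie superalgebra such that $(\g^{\bar s},\g^{\bar u})=0$ unless $\bar s+\bar u=\bar0$. Let $\g^{\bar0}=\n_-\oplus\fl\oplus\n_+$ be a decomposition into three subalgebras, with $\fl$ nilpotent and
\[
[\fl,\n_\pm]\subset\n_\pm,\qquad(\n_\pm,\n_\pm+\fl)=0 .
\]
If $R$ is defined by \eqref{R}, then $\|\mu_R\|^2=\sum_{0\le s<1}B_2(s)\str_{\g^{\bar s}}\Omega$.
\end{prop}
\begin{proof}
The operator $R$ is skew and commutes with $\ad\fl$. Choose a homogeneous basis adapted to the summands $\fl$, $\n_\pm$ and $\g^{\bar s}$, $\bar s\neq\bar0$. Write $Rx_i=r_ix_i$ and $x_i\in\g^{\bar s_i}$ with $0\le s_i<1$, and let $J=\{i\mid x_i\in\fl\}$. Consider a triple with $c_{ijk}\ne0$. Then $([x_i,x_j],x_k)\ne0$, so $s_i+s_j+s_k\in\Z$.

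If $i\in J$, then $[x_i,x_j]$ is an eigenvector of $R$ with eigenvalue $r_j$, so $r_i+r_j+r_k=0$. By symmetry this holds whenever the triple meets $J$.

If the triple does not meet $J$, we claim that $r_i+r_j+r_k=\pm\half$. There are three cases.
\begin{itemize}
\item None of $s_i,s_j,s_k$ is zero. Their sum is then $1$ or $2$, and $r_i+r_j+r_k$ equals $\frac32$ minus this sum.
\item Exactly one is zero. The other two add up to $1$, so their contributions cancel.
\item All three are zero. The three vectors do not all lie in $\n_+$, nor all in $\n_-$, because these are isotropic subalgebras.
\end{itemize}
This proves the claim.

No triple with $c_{ijk}\neq0$ has exactly two indices in $J$, since $[\fl,\fl]\subset\fl$ is orthogonal to the other summands. By \eqref{contract}, the sum of $c_{ijk}$ over the triples meeting $J$ is therefore $3\str_\fl\Omega-2\str_\fl\Omega_\fl$. The last term vanishes because $\fl$ is nilpotent. The sum over all triples is $\str\Omega$, so Lemma \ref{key} gives
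\[
\|\mu_R\|^2=\str(R^2\Omega)-\tfrac1{12}\str\Omega+\tfrac14\str_\fl\Omega .
\]
On the right, the coefficient of each of $\str_\fl\Omega$ and $\str_{\n_\pm}\Omega$ is $\frac14-\frac1{12}=B_2(0)$. For $0<s<1$, the coefficient of $\str_{\g^{\bar s}}\Omega$ is $(\half-s)^2-\frac1{12}=B_2(s)$.
\end{proof}

\section{The affine superdenominator}\label{denominator}
In this section $\g$ is quadratic, and $\sigma$ preserves the form and has finite order $N$. Put
\[
X=\Hom(Q,\C)\supset X_\R=\Hom(Q,\R)\supset X_\Z=\Hom(Q,\Z).
\]
We pull back the bilinear form and all polynomials from $\h^*$ to $X^*=Q\otimes_\Z\C$. Note that $\chi\in X_\R$ and $\rho_\sigma\in Q\otimes\QQ\subset X^*$.

For $\mu\in X^*$ let $e^\mu$ be the function $w\mapsto\exp(2\pi\ii\mu(w))$ on $X$. For a polynomial $P$ on $X^*$, let $P(D)$ be the constant coefficient differential operator with $P(D)e^\mu=P(\mu)e^\mu$. Let $L=-4\pi^2\|D\|^2$ be the Laplacian of the bilinear form.

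Let $\operatorname{Im}\tau>0$ and $q^u=\exp(2\pi\ii u\tau)$, and set
\[
\theta(z)=e^{\pi\ii z}\prod_{n\ge0}(1-e^{-2\pi\ii z}q^n)(1-e^{2\pi\ii z}q^{n+1}).
\]
We need the following classical facts \cite[Ch.~XX, XXI]{WW}. The function $\theta$ is odd, its zeros are the points of $\Z+\Z\tau$, and
\begin{equation}\label{quasi}
\theta(z+n\tau)=(-1)^ne^{-\pi\ii n^2\tau-2\pi\ii nz}\,\theta(z)\qquad(n\in\Z).
\end{equation}
If $\zeta$ and $\wp=-\zeta'$ are the Weierstrass functions of this lattice, then $\theta'(z)/\theta(z)=\zeta(z)-\eta z$, with $\eta$ depending only on $\tau$. Finally, the Frobenius--Stickelberger identity states that
\begin{equation}\label{FS}
\big(\zeta(z_1)+\zeta(z_2)+\zeta(z_3)\big)^2=\wp(z_1)+\wp(z_2)+\wp(z_3)\qquad\text{if }z_1+z_2+z_3=0 .
\end{equation}

For $\gamma=(\alpha,\bar s)$ with $0\le s<1$ put $z_\gamma=\alpha(w)-s\tau$. The \emph{superdenominator} is the meromorphic function
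\begin{equation}\label{Phi}
\Phi(w,\tau)=\prod_{\gamma:\ \alpha>0}\big(q^{s/2}e^{-s\alpha}\,\theta(z_\gamma)\big)^{m_\gamma}
=e^{\rho_\sigma}\prod_{(\beta,u)\in\widehat\Delta_+}(1-e^{-\beta}q^u)^{m_{(\beta,\bar u)}} .
\end{equation}
Here $\widehat\Delta_+$ consists of the pairs $(\beta,u)\in Q\times\frac1N\Z$ with $\beta\ne0$ and $\g(\beta,\bar u)\ne0$ such that either $u>0$, or $u=0$ and $\beta>0$. The second equality holds because $m_{-\gamma}=m_\gamma$ and $r_{-\gamma}=-r_\gamma$, which give $\rho_\sigma=\sum_{\gamma:\,\alpha>0}(\half-s)m_\gamma\alpha$. We have left out the factors that do not depend on $w$.

For $\gamma\ne0$ put
\[
a_\gamma=\frac{\theta'(z_\gamma)}{\theta(z_\gamma)}-2\pi\ii s,\qquad\wp_\gamma=\wp(z_\gamma).
\]
By \eqref{quasi}, these expressions are unchanged if $s$ is replaced by any other representative of $\bar s$. In particular $a_{-\gamma}=-a_\gamma$.

\begin{prop}\label{harmonic}
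We have
\begin{equation}\label{heat}
\frac{L\Phi}{\Phi}=\frac14\sum_{\gamma\ne0}(a_\gamma^2-\wp_\gamma)\str_{\g(\gamma)}\Omega-\frac\eta2\str_\fl\Omega .
\end{equation}
In particular, $L\Phi=0$ if $\Omega$ is nilpotent.
\end{prop}
\begin{proof}
Fix a generic $w$. Let $A$ be the skew operator acting by $0$ on $\fl$ and by $a_\gamma$ on $\g(\gamma)$ for $\gamma\neq0$. The differential $d\log\Phi\in X^*$ equals $\half\sum_{\gamma\neq0}a_\gamma m_\gamma\alpha$. By \eqref{muA} its image in $\h^*$ is $\half\mu_A$. Therefore
\begin{equation}\label{LPhi}
\frac{L\Phi}\Phi=\|d\log\Phi\|^2+L\log\Phi=\frac14\|\mu_A\|^2-\frac12\sum_{\gamma\ne0}(\wp_\gamma+\eta)\,m_\gamma\|\alpha\|^2 .
\end{equation}

We apply Lemma \ref{key} with a basis $x_i\in\g(\gamma_i)$, and put $J=\{i\mid\gamma_i=0\}$. If $c_{ijk}\ne0$, then $\gamma_i+\gamma_j+\gamma_k=0$. If such a triple meets $J$, then $a_i+a_j+a_k=0$. If it does not, choose representatives with $s_i+s_j+s_k=0$. The three arguments $z$ then add up to zero, so $a_i+a_j+a_k$ is the sum of the three values of $\zeta$. By \eqref{FS},
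\[
(a_i+a_j+a_k)^2=\wp_{\gamma_i}+\wp_{\gamma_j}+\wp_{\gamma_k}.
\]
For $k\notin J$, the terms with both $i,j\in J$ vanish, and \eqref{contract} gives
\[
\sum_{i,j\notin J}c_{ijk}=(x^k,\Omega x_k)-2(x^k,\Omega_\fl x_k).
\]
Combining these facts with Lemma \ref{trace}, we get
\begin{equation}\label{muell}
\|\mu_A\|^2=\sum_{\gamma\ne0}(a_\gamma^2-\wp_\gamma)\str_{\g(\gamma)}\Omega+2\sum_{\gamma\ne0}\wp_\gamma\,m_\gamma\|\alpha\|^2 .
\end{equation}
Lemma \ref{trace} and the symmetry of $c_{ijk}$ also give
\[
\sum_\gamma m_\gamma\|\alpha\|^2=\str_\g\Omega_\fl=\sum_{j\in J}\sum_{i,k}c_{ijk}=\str_\fl\Omega .
\]
Substituting this and \eqref{muell} into \eqref{LPhi} proves \eqref{heat}. The last assertion follows because $\Omega$ preserves each $\g(\gamma)$.
\end{proof}

\begin{prop}\label{eigen}
If $\Omega$ is nilpotent, then $P(D)\Phi=P(\rho_\sigma)\Phi$ for every $P\in S(\g)^\g$.
\end{prop}
\begin{proof}
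Choose $\varepsilon>0$ so small that the additive function $\hgt(\beta,u)=u+\varepsilon\chi(\beta)$ is positive on $\widehat\Delta_+$. Let $M$ be the monoid generated by $\widehat\Delta_+$. It has only finitely many elements below any given height.

The conditions $|e^{-\beta}q^u|<1$, for $(\beta,u)\in\widehat\Delta_+$, define an open set of pairs $(w,\tau)$. It is nonempty, since it contains $(-\varepsilon\tau\chi,\tau)$. On this set \eqref{Phi} expands into an absolutely convergent series
\[
\Phi=\sum_{\xi=(\nu,v)\in M}b_\xi\,e^{\rho_\sigma-\nu}q^v,\qquad b_0=1 .
\]
Apart from the factor $e^{\rho_\sigma}$, this is a Laurent series in $q^{1/N}$ and the exponentials of a basis of $Q$, so its coefficients are unique. By Proposition \ref{harmonic}, $\|\rho_\sigma-\nu\|^2=0$ whenever $b_\xi\ne0$.

We show by induction on $\hgt\xi$ that $b_\xi\ne0$ implies $P(\rho_\sigma-\nu)=P(\rho_\sigma)$. This is clear for $\xi=0$. Apply to the product in \eqref{Phi} the derivation that multiplies $e^{-\nu}q^v$ by $\hgt(\nu,v)$. With $b=0$ outside $M$, we obtain
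\[
\hgt(\xi)\,b_\xi=-\sum_{(\beta,u)\in\widehat\Delta_+}\ \sum_{n\ge1}m_{(\beta,\bar u)}\hgt(\beta,u)\,b_{\xi-n(\beta,u)} .
\]
So if $\xi\ne0$ and $b_\xi\ne0$, then $b_{\xi-n(\beta,u)}\ne0$ for some $(\beta,u)\in\widehat\Delta_+$ and $n\ge1$. Put $\lambda=\rho_\sigma-\nu$. Both $\lambda$ and $\lambda+n\beta$ are isotropic, so $2(\lambda,\beta)+n\|\beta\|^2=0$. Lemma \ref{inv} and the induction hypothesis now give $P(\lambda)=P(\lambda+n\beta)=P(\rho_\sigma)$.

This proves the identity on a nonempty open set, and it extends by analytic continuation.
\end{proof}

\section{The very strange formula}
We return to the general notation of Section \ref{setup}.

\begin{theorem}\label{main}
Let $\g$ be a finite-dimensional complex Lie superalgebra, $t$ a Casimir tensor and $\sigma$ an automorphism of $\g$. For every choice of $\h$ and $\chi$,
\begin{equation}\label{vsf}
\|\rho_\sigma\|^2=\frac14\sum_{0\le s<1}B_2(s)\,\str_{\g^{\bar s}}\Omega .
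\end{equation}
In particular, $\|\rho_{\mathrm{Id}}\|^2=\frac1{24}\str\Omega$.
\end{theorem}

\begin{rem}\label{compare}
Suppose that $\g$ is quadratic, $\sigma$ preserves the form and $\Omega$ has a single eigenvalue $2g$. Then $\str_{\g^{\bar s}}\Omega=2g\sdim\g^{\bar s}$, and \eqref{vsf} becomes \eqref{old}.

The triangular decompositions of \cite[Section 3]{KMP2} need not come from a map $\chi$, but they satisfy the hypotheses of Proposition \ref{graded} with $\fl=\h$. For them $\mu_R$ is $\h$-invariant, hence lies in $\h^*$. Pairing the terms $s$ and $1-s$ gives
\[
\half\mu_R=\half\str_{\n_+}\!\ad+\sum_{0<s<1/2}(1-2s)\,\half\str_{\g^{\bar s}}\ad\qquad\text{on }\h,
\]
which is the vector $\rho_\sigma$ of that paper. So Proposition \ref{graded} contains \cite[Theorem 6.2]{KMP2} for those decompositions as well.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $t=\sum_\gamma t_\gamma$ according to the total $\Gamma$-degree. Each $t_\gamma$ is a Casimir tensor. If $\gamma\ne0$, then $t_\gamma$ contributes nothing to the left side of \eqref{vsf}, since $\rho_\sigma$ is supported in degree zero. It contributes nothing to the right side either, since its Casimir operator shifts degrees by $\gamma$. We may therefore assume that $t=t_0$.

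Let $\fa$ be the image of the $\g$-module map $\g^*\to\g$ defined by $t$. It is a $\Gamma$-graded ideal, and $t$ is a nondegenerate element of $\fa\otimes\fa$. Hence $t$ is the tensor of a quadratic structure on $\fa$. Since $t$ has degree zero, $\fa\cap\g(\gamma)$ pairs only with $\fa\cap\g(-\gamma)$. So $\fa$, with the subalgebras $\fa\cap\n_\pm$ and $\fa\cap\fl$, satisfies the hypotheses of Proposition \ref{graded}.

For $x\in\fa$, the operator $\ad x$ maps $\g$ into $\fa$, and so does $\Omega$. Consequently the values $\mu_R(x)$ for $x\in\fa$, and the numbers $\str_{\g^{\bar s}}\Omega$, are the same whether computed in $\g$ or in $\fa$. Now \eqref{vsf} follows from Proposition \ref{graded} and \eqref{muA}.
\end{proof}

\begin{theorem}\label{null}
Let $\g$ be a finite-dimensional complex quadratic Lie superalgebra whose Casimir operator is nilpotent, and let $\sigma$ be an automorphism preserving the form. For every choice of $\h$ and $\chi$,
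\[
P(\rho_\sigma)=P(0)\qquad\text{for all }P\in S(\g)^\g .
\]
\end{theorem}

\begin{rem}
The content of the theorem is easy to see for $\g=\mathfrak{gl}(n|n)$. Let $\sigma$ be conjugation by $\operatorname{diag}(e^{2\pi\ii u_j})$, with $u_1,\dots,u_{2n}$ distinct in $\R/\Z$. Put $\epsilon_j=1$ for $j\le n$ and $\epsilon_j=-1$ otherwise. Let $b$ be the $1$-periodic function with $b(0)=0$ and $b(y)=\half-y$ for $0<y<1$. Then $h_{\rho_\sigma}=\operatorname{diag}(F(u_j))$, where $F(y)=\sum_j\epsilon_jb(y-u_j)$ is a step function on the circle. The theorem gives $\sum_j\epsilon_jF(u_j)^d=0$ for all $d\geq1$. This says that $F$ crosses each level as often upwards as downwards. The very strange formula is the case $d=2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{null}]
We may assume that $P$ is homogeneous of degree $d\ge1$. Put $c=P(\rho_\sigma)$. We must show that $c=0$.

\emph{Step 1: reduction to finite order.}
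Let $S$ be the finite set of those $s$ with $0<s<1$ and $\g^{\bar s}\ne0$, and let $E\subset\C$ be the $\QQ$-span of $S\cup\{1\}$. The $\QQ$-linear maps $\phi:E\to\C$ with $\phi(1)=1$ form an affine space defined over $\QQ$. Define $\rho(\phi)$ like $\rho_\sigma$, but with $\half-\phi(s)$ in place of $\half-s$ in \eqref{R}. Then $P(\rho(\phi))$ is a polynomial in $\phi$, whose value at the inclusion map is $c$.

Among the real-valued $\phi$, those with $\phi(S)\subset(0,1)$ form an open set. It is nonempty, because it contains $\operatorname{Re}+\varepsilon\operatorname{Im}$ for small $\varepsilon>0$. Its rational points are therefore Zariski dense in the affine space. For such a rational $\phi$, let $\sigma_\phi$ act by $1$ on $\g^{\bar0}$ and by $e^{2\pi\ii\phi(s)}$ on $\g^{\bar s}$ for $s\in S$. This is an automorphism of finite order that preserves the form. Its fixed subalgebra is $\g^{\bar0}$, and $\rho_{\sigma_\phi}=\rho(\phi)$. So it is enough to treat automorphisms of finite order, and Section \ref{denominator} applies.

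\emph{Step 2: multiplication by a Gaussian.}
Fix $\tau$, and define a symmetric bilinear form on $X$ by $K(w,y)=\sum_{\gamma:\,\alpha>0}m_\gamma\alpha(w)\alpha(y)$. By \eqref{quasi} and \eqref{Phi},
\begin{equation}\label{shift}
\Phi(w+\tau y)=\pm\,e^{-\pi\ii\tau K(y,y)-2\pi\ii K(w,y)}\,\Phi(w)\qquad(y\in X_\Z).
\end{equation}
The operator $T=P(D)-c$ kills $\Phi$ by Proposition \ref{eigen}, and it commutes with translations. Hence
\[
e^{2\pi\ii K(w,y)}\,T\big(e^{-2\pi\ii K(w,y)}\Phi\big)=0\qquad(y\in X_\Z).
\]
The left side is a polynomial in $y$, so it vanishes for all $y\in X$. Differentiating $T(e^{-2\pi\ii K(w,y)}\Phi)=0$ repeatedly with respect to $y$ at $y=0$, we find that $T(p\Phi)=0$ for every polynomial $p$ in the linear forms $K(\cdot,y)$. The function $K(w,w)$ is such a polynomial, because it factors through the quotient of $X$ by the radical of $K$. Summing the exponential series, we conclude that
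\[
\Psi(w)=e^{\pi\ii K(w,w)/\tau}\,\Phi(w)\qquad\text{satisfies}\qquad P(D)\Psi=c\,\Psi .
\]
Moreover, \eqref{shift} gives $\Psi(w+\tau y)=\pm\Psi(w)$ for $y\in X_\Z$.

\emph{Step 3: Fourier expansion.}
Take $w_0=\varepsilon\chi$, with $\varepsilon>0$ so small that $0<\alpha(w_0)<1$ for all weights $\alpha>0$. For these $\alpha$ and $w\in w_0+\tau X_\R$, no $z_\gamma$ lies in $\Z+\R\tau$. So $\psi(y)=\Psi(w_0+\tau y)$ is a smooth, nowhere vanishing function on the compact torus $X_\R/2X_\Z$. Since $P$ is homogeneous, it satisfies $P(D)\psi=\tau^dc\,\psi$.

Some Fourier coefficient of $\psi$ is nonzero. It corresponds to an element $\mu\in\half Q$, and for this element $P(\mu)=\tau^dc$. Thus $\tau^dc$ belongs to the countable set $P(\half Q)$ for every $\tau$ in the upper half plane. As $c$ does not depend on $\tau$ and $d\ge1$, this forces $c=0$.
\end{proof}

We close by applying the two theorems to an arbitrary quadratic Lie superalgebra. The Fitting decomposition of $\Omega$ is an orthogonal sum of ideals $\g=\fs\oplus\fr$, with $\Omega$ invertible on $\fs$ and nilpotent on $\fr$. The ideal $\fs$ has nondegenerate Killing form.

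\begin{prop}\label{sharp}
Let $\g=\fs\oplus\fr$ be as above.
\begin{enumerate}
\item If $\sigma$ preserves the form and $\rho'_\sigma$ is the component of $\rho_\sigma$ in $\fs^*$, then $P(\rho_\sigma)=P(\rho'_\sigma)$ for all $P\in S(\g)^\g$.
\item If $\fs\ne0$, then $\|\rho_\sigma\|^2\ne0$ for some inner automorphism $\sigma$.
\end{enumerate}
Hence $\rho_\sigma$ lies in the null cone for all $\sigma$ preserving the form if and only if $\Omega$ is nilpotent.
\end{prop}
\begin{proof}
(1) Both ideals are $\sigma$-stable, and $\h=(\h\cap\fs)\oplus(\h\cap\fr)$. So $\rho_\sigma-\rho'_\sigma$ is a twisted Weyl vector of $\fr$. Now apply Theorem \ref{null} to $P(\rho'_\sigma+\cdot\,)\in S(\fr)^\fr$.

(2) Let $\h$ be a Cartan subalgebra of $\g_0$, with generalized weight spaces $\g(\alpha)$ in $\g$. We have $\fs_0\ne0$, since otherwise $\fs$ would be abelian and killed by $\Omega$. Hence $\h\cap\fs\ne0$, and $\Omega^2$ is a nonzero symmetric operator on $\h$. Choose $h\in\h$ with $(h,\Omega^2h)\ne0$, and let $\sigma=\exp(2\pi\ii u\ad h)$ with $u>0$ small. Let $s_\alpha$ be the larger of $\pm\alpha(h)$ in the lexicographic order. Since $B_2(1-s)=B_2(s)$, Theorem \ref{main} gives
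\[
4\|\rho_\sigma\|^2=\sum_\alpha B_2(us_\alpha)\str_{\g(\alpha)}\Omega .
\]
The right side is a polynomial in $u$, in which the coefficient of $u^2$ is
\[
\sum_\alpha\alpha(h)^2\str_{\g(\alpha)}\Omega=\str\big(\Omega(\ad h)^2\big)=\str(\ad h\ad\Omega h)=(h,\Omega^2h)\ne0 .
\]
It is therefore nonzero for some small $u>0$.
\end{proof}

\begin{rem}
Unlike Theorem \ref{main}, Theorem \ref{null} uses a nondegenerate form preserved by $\sigma$. We do not know whether it has an analogue without this assumption.
\end{rem}

\end{document}
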